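# Homotopy invariance of Tamarkin–Tsygan calculi of dg Lie algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao, Stiénon and Xu proved that the Cartan and noncommutative calculi of a dg manifold agree with those of certain subcomplexes attached to its Fedosov dg Lie algebroid. We extend their contraction theorem to every dg Lie algebroid and to the full completed complexes. We then prove that both calculi are invariant, at chain level, under a general class of equivalences, and we give a pointwise criterion for these in arbitrary amplitude. As an application we answer a question of Chen, Xiang and Xu on the Hochschild cohomology of foliations.

## 1. Introduction

### Conventions

Everything is $\mathbb Z$-graded over a field of characteristic $0$. Products, Hom and completions are taken degreewise. Koszul signs are written $\pm$, and $Q$ denotes every internal differential. A dg module is *contractible* if its identity has a null-homotopy that is linear over the base algebra.

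A *dg Lie algebroid* is a dg Lie–Rinehart algebra $(R,L)$ with $L$ finitely generated and projective as a graded $R$-module. This includes finite-rank dg Lie algebroids over dg manifolds. As in [LSX1], functions on a dg manifold are smooth in the coordinates of the body and formal power series in the remaining, *formal*, coordinates.

Let $U$ be the enveloping algebra, so that $\operatorname{gr}U=\operatorname{Sym}_RL$ by the PBW theorem. Polyvector fields, forms, polydifferential operators and polyjets are the complexes
$$\mathsf T=\bigoplus_p\operatorname{Sym}^p_R(L[-1]),\quad \Omega=\operatorname{Hom}_R(\mathsf T,R),\quad \mathsf D=\bigoplus_p(U[-1])^{\otimes_Rp},\quad \mathsf C=\operatorname{Hom}_R(\mathsf D,R).$$
The last two include the Hochschild differentials. The pairs $(H\mathsf T,H\Omega)$ and $(H\mathsf D,H\mathsf C)$ are the Cartan and noncommutative calculi [LSX1, §2].

On $(\mathsf T,\Omega)$, *all operations* means $\wedge$, $[\,,]$, $d$, $\iota$ and $\mathcal L$. On $(\mathsf D,\mathsf C)$ it means all Hochschild operations of §2.1, including $\cup$, $[\,,]$, the braces, $\iota$, $\mathcal L$ and $B$.

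### Previous results

1. Liao, Stiénon and Xu [LSX1] treat $L=T_{\mathcal M}$ with a torsion-free connection, following Dolgushev and, for ordinary Lie algebroids, [CDH]. They contract the Fedosov complexes onto those of $\mathcal M$, with injections preserving the calculus operations. Their Fedosov complexes are direct sums over the Fedosov form degree, and are in general proper subcomplexes of the complexes of the Fedosov algebroid [LSX1, §3.3.2]. The sequel [LSX2] keeps these direct sums and proves a Duflo–Kontsevich isomorphism between the two calculi of a dg manifold.

2. For dg manifolds of *positive amplitude*, weak equivalences induce quasi-isomorphisms on functions [BLX, Ca]. Seol [Se] proved that they preserve the cohomology of tensor fields. Using the Duflo–Kontsevich theorem, he deduced that they preserve the Gerstenhaber algebra $H\mathsf D$.

3. Bandiera, Stiénon and Xu [BSX] use a Fedosov algebroid to define a Gerstenhaber algebra $H\mathsf D_{L/A}$ for each Lie pair $(L,A)$. For an integrable distribution $F$, Chen, Xiang and Xu [CXX] construct a canonical isomorphism $\Phi_\natural:H\mathsf D(T_{F[1]})\to H\mathsf D_{T_M/F}$. They prove that it preserves brackets when $F$ has an integrable complement, and they leave the general case open [CXX, Introduction].

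### New results

**Theorem 1.** *Every dg Lie algebroid $(R,L)$ has a canonical Fedosov dg Lie algebroid $\mathcal F=(S,S\otimes_RL)$, in a direct-sum version $S=S_\oplus$ and a complete version $S=S_\Pi$. For $L=T_{\mathcal M}$, consider also both versions with the differential of [LSX1].*

*In all these cases $S$ contracts onto $R$ as a dg $R$-module. This induces contractions of the complexes $\mathsf T,\Omega,\mathsf D,\mathsf C$ of $\mathcal F$ onto those of $L$. The injections are canonical and preserve all operations.*

A *morphism* $\Phi:(R_1,L_1)\to(R_2,L_2)$ consists of a dg algebra map $R_2\to R_1$, with base change $f^*=R_1\otimes_{R_2}-$, and a dg module map $\phi:L_1\to f^*L_2$. The induced map $\Phi^*:\Omega_2\to\Omega_1$ must commute with $d$. A morphism gives chain maps (§2.2)
$$\mathsf T_1\xrightarrow{\alpha}f^*\mathsf T_2\xleftarrow{\beta}\mathsf T_2,\qquad \Omega_2\xrightarrow{\Phi^*}\Omega_1,\tag{1}$$
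$$\mathsf D_1\xrightarrow{\alpha}f^*\mathsf D_2\xleftarrow{\beta}\mathsf D_2,\qquad \mathsf C_2\xrightarrow{\Phi^*}\mathsf C_1.\tag{2}$$
Call $\Phi$ an *equivalence* if the three maps (1) are quasi-isomorphisms. This is a condition on tensor bundles of finite rank only.

**Theorem 2.** *A morphism $\Phi$ is an equivalence if and only if the three maps (2) are quasi-isomorphisms. In that case $(\alpha^{-1}\beta,\Phi^*)$ is an isomorphism of Cartan calculi and of noncommutative calculi. Both isomorphisms are induced by zigzags of quasi-isomorphisms that strictly preserve all operations.*

For a dg manifold, let $Z$ be the closed set of body points $x$ such that $(Qg)(x)=0$ for all functions $g$. The fibre of a dg vector bundle at a point of $Z$ is a complex.

Call a continuous map $g:Z_1\to Z_2$ *acyclic* if $H^\bullet(Z_2,\mathcal H)\to H^\bullet(Z_1,g^{-1}\mathcal H)$ is bijective for every sheaf $\mathcal H$ of real vector spaces. Homeomorphisms and vector bundle projections are examples.

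**Theorem 3.** *Let $\Phi$ be a morphism of dg Lie algebroids over $f:\mathcal M_1\to\mathcal M_2$, where the $\mathcal M_i$ are real dg manifolds of any amplitude with no formal coordinates of degree $0$. Suppose that*

* *(a) $df_x$ and $\phi_x$ are quasi-isomorphisms for every $x\in Z_1$;*
* *(b) $f:Z_1\to Z_2$ is acyclic.*

*Then $\Phi$ is an equivalence. For $\Phi=Tf$, the hypotheses hold in particular for every weak equivalence in positive amplitude.*

**Theorem 4.** *For every Lie pair $(L,A)$, the Fedosov algebroid of [BSX] and the pullback dg Lie algebroid $\pi^!L\to A[1]$ are connected by two canonical equivalences, so their calculi are isomorphic. The canonical projection $\Phi_\natural:H\mathsf D(\pi^!L)\to H\mathsf D_{L/A}$ is an isomorphism of Gerstenhaber algebras. In particular, the question of [CXX] has a positive answer for every real or complex integrable distribution.*

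Theorem 1 contains the main theorem of [LSX1]. Theorems 2 and 3 extend Seol's theorem on $H\mathsf D$ to arbitrary amplitude, to algebroids, to the whole calculus and to chain level. No formality theorem is used.

## 2. Operations and morphisms

### 2.1 Hochschild operations

We describe the operations of [LSX1, §2.4] operadically, in the spirit of [GV, Ko].

Left dg $U$-modules have a tensor product $\otimes_R$, on which $L$ acts by the Leibniz rule. Call a commutative algebra in this category an *$L$-algebra*. The free $L$-algebra on a complex $V$ is $\operatorname{Sym}_R(U\otimes V)$. Hence $\mathcal O(n)=U^{\otimes_Rn}$ is a dg operad, in which $u_1\otimes\dots\otimes u_n$ is the operation
$$(s_1,\dots,s_n)\mapsto\pm(u_1s_1)\cdots(u_ns_n).$$
It contains the product $m=1\otimes1$ and the unit $1\in\mathcal O(0)=R$.

Put $K(n)=\operatorname{Hom}_U(\mathcal O(n),R)$. These are the polyjets that are flat for the Grothendieck connection. For a $U$-module $E$, the map $u\otimes x\mapsto u\cdot(1\otimes x)$ goes from the module induced from the $R$-module $E$ to the tensor product module $U\otimes_RE$. It is the identity on associated graded modules, so it is an isomorphism. Therefore
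$$K(p+1)\cong\operatorname{Hom}_R(\mathcal O(p),R),\qquad \xi\mapsto\xi(1\otimes-),$$
and $\mathsf C=\prod_pK(p+1)[p]$.

Elements of $K(n)$ can be manipulated like tensors of $n$ functions. Their factors can be permuted, and $P\in\mathcal O(k)$ can be applied to $k$ consecutive factors:
$$P_{(j)}:K(n+k-1)\to K(n),\qquad (P_{(j)}\xi)(x)=\pm\xi(x\circ_jP).$$
A *Hochschild operation* is a multilinear operation on $(\mathsf D,\mathsf C)$ given in each arity by a universal finite linear combination of composites of the $\circ_j$, the $P_{(j)}$, permutations, $m$ and $1$. The usual formulas for $\cup$, braces, $b$, $B$, $\iota$ and $\mathcal L$ have this form, in any sign convention. Under the identification above, $b$ is the transpose of the Hochschild coboundary.

### 2.2 Related pairs

Let $\Phi$ be a morphism and $E$ a $U_2$-module. Then $f^*E$ is a $U_1$-module:
$$X(r\otimes x)=X(r)\otimes x+\sum\pm rr_i\otimes Y_ix\qquad\text{if }\phi X=\sum r_i\otimes Y_i.$$
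Indeed, this is base change of Chevalley–Eilenberg complexes along $\Phi^*$. The functor $f^*$ preserves tensor products.

Define $\alpha:U_1\to f^*U_2$ by $\alpha(u)=u\cdot(1\otimes1)$. It is filtered, with $\operatorname{gr}\alpha=\operatorname{Sym}\phi$. It respects coproducts, because the two maps to be compared are $U_1$-linear and agree on $1$. Its tensor powers are $U_1$-linear maps $\mathcal O_1(n)\to f^*\mathcal O_2(n)$, and they give $\alpha$ in (2). In (1), $\alpha=\operatorname{Sym}(\phi[-1])$. In both cases
$$\beta(b)=1\otimes b,\qquad \Phi^*\xi=(f^*\xi)\circ\alpha.$$
Let $\mathsf D_\Phi=\{(a,b)\in\mathsf D_1\oplus\mathsf D_2:\alpha a=\beta b\}$, and define $\mathsf T_\Phi$ likewise.

**Lemma 2.1.** *The pair $(\mathsf D_\Phi,\mathsf C_2)$ carries all operations, and the maps*
$$(\mathsf D_1,\mathsf C_1)\xleftarrow{(\mathrm{pr}_1,\Phi^*)}(\mathsf D_\Phi,\mathsf C_2)\xrightarrow{(\mathrm{pr}_2,\mathrm{id})}(\mathsf D_2,\mathsf C_2)\tag{3}$$
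*preserve them. The same holds for $(\mathsf T_\Phi,\Omega_2)$.*

*Proof.* For an $L_2$-algebra $S$, let $e:S\to f^*S$ be the natural map. Its target is an $L_1$-algebra. An element of $f^*\mathcal O_2(n)$ defines a natural map $S^{\otimes n}\to f^*S$, and taking $S$ free shows that it is determined by this map. In these terms
$$\alpha(a)=a\circ e^{\otimes n},\qquad \beta(b)=e\circ b.$$
So the pairs with $\alpha a=\beta b$ form a suboperad of $\mathcal O_1\times\mathcal O_2$ containing $(m,m)$ and $(1,1)$.

For such a pair and $x\in\mathcal O_1(n)$ we also get $\alpha(x\circ_ja)=\alpha(x)\circ_jb$. The formula $\Phi^*\xi=(f^*\xi)\circ\alpha$ defines an equivariant map $K_2(n)\to K_1(n)$, which agrees with (2) under the identification of §2.1. The preceding identity says that $a_{(j)}\Phi^*=\Phi^*b_{(j)}$. This proves the first assertion.

For polyvectors, $\alpha a=\beta b$ implies $\iota_a\Phi^*=\Phi^*\iota_b$, since contraction is the transpose of multiplication. The converse follows by taking components in $R_1$, since $L_2$ is finitely generated and projective. Now use $\Phi^*d=d\Phi^*$, $\mathcal L_a=[\iota_a,d]$ and $\iota_{[a,a']}=[\mathcal L_a,\iota_{a'}]$. ∎

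### 2.3 A linear HKR theorem

**Lemma 2.2.** *Antisymmetrization $\operatorname{hkr}:\mathsf T\to\mathsf D$ is a homotopy equivalence of dg $R$-modules.*

*Proof.* The Hochschild coboundary is $R$-linear. Filter $\mathsf D$ by total order. By PBW, $\operatorname{gr}\mathsf D$ is the unnormalized cobar complex of $\operatorname{Sym}_RL$. Thus
$$\operatorname{gr}_w\mathsf D=(V_w\otimes L^{\otimes_Rw})_{\mathfrak S_w},$$
where $V_w$ is a complex of representations of $\mathfrak S_w$ independent of $(R,L)$.

By the classical computation for a symmetric coalgebra, $H(V_w)$ is the sign representation in degree $w$, spanned by the antisymmetrizer. The quotient of $V_w$ by this line is acyclic, hence equivariantly contractible. So each $\operatorname{gr}_w(\mathsf D/\mathsf T)$ is contractible, and it is projective as a graded module.

Split the filtration as graded modules, and lift the contracting homotopies to a linear operator $h$ on $\mathsf D/\mathsf T$. Let $\partial$ be the total differential. The linear chain map $[\partial,h]$ induces the identity on the associated graded. It is invertible, because the filtration is exhaustive and bounded below. Hence $h[\partial,h]^{-1}$ contracts $\mathsf D/\mathsf T$. A graded-split injection with contractible cokernel is a homotopy equivalence. ∎

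## 3. Proof of Theorem 1

### The Fedosov algebroid

We recall the standard structure of the jet algebra $J=\operatorname{Hom}_R(U,R)$; see [CRV] and [LSX1, §2.4, Appendix A].

* It has source and target maps $s,t:R\to J$, and the counit $\xi\mapsto\xi(1)$ is left inverse to both.
* The Grothendieck connection $(\nabla_X\xi)(u)=X(\xi(u))\mp\xi(Xu)$ is a flat connection for the $s$-module structure, and $\nabla t=0$.
* The transposes $\hat u$ of right multiplications are $s$-linear and commute with $\nabla$. They make $J$ an $L$-algebra, with $\hat a$ equal to multiplication by $t(a)$ for $a\in R$.

Put
$$S^r=\operatorname{Sym}^r_R(L^\vee[-1])\otimes_{R,s}J,\qquad S_\oplus=\bigoplus_rS^r,\qquad S_\Pi=\prod_rS^r.$$
Let $d$ be the Chevalley–Eilenberg differential of $\nabla$, and let $\hat u$ act on the factor $J$. In this section, *linear* means $R$-linear through $t$. Thus $d$ is linear.

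Give $S=S_\oplus$ or $S_\Pi$ the differential $d+\varrho$, where either

* **(i)** $\varrho=Q$, the internal differential; or
* **(ii)** $L=T_{\mathcal M}$ and $\varrho=\hat Q$, with $Q$ regarded as an element of $L$.

In both cases $\varrho$ is a square-zero derivation that preserves $r$ and anticommutes with $d$, and $[\varrho,\hat u]=\widehat{Qu}$. So $S$ is an $L$-algebra. We define $\mathcal F$ to be the action algebroid $S\otimes_{t}L$, with anchor $X\mapsto\hat X$.

Case (ii) with $S=S_\Pi$ is the algebroid $\mathcal F_Q\to\mathcal N_Q$ of [LSX1]. Indeed, by [LSX1, §5.2.2], the transpose of the PBW map identifies $\nabla$ with the Fedosov connection and $\hat u$ with $\breve\tau_\natural(u)$.

### Contracting $S$

A contraction $(\tau,\sigma,h)$ satisfies $\sigma\tau=1$, $1-\tau\sigma=[d,h]$, and $h\tau=\sigma h=h^2=0$. We use the perturbation lemma. If $(d+\varrho)^2=0$ and $\sum_j(-h\varrho)^j$ converges, then
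$$\tau'=\sum_j(-h\varrho)^j\tau,\qquad h'=\sum_j(-h\varrho)^jh,\qquad \sigma'=\sigma-\sigma\varrho h'$$
form a contraction for $d+\varrho$, and $\sigma\varrho\tau'$ is added to the differential of the small complex.

**Step 1: the differential $d$.** Let $F^kJ$ be the annihilator of the operators of order $<k$. It induces a complete filtration of each $S^r$, with quotients
$$G^{r,k}=\operatorname{Sym}^r_R(L^\vee[-1])\otimes_R\operatorname{Sym}_R^kL^\vee.$$
Since $s\equiv t$ modulo $F^1J$, the two module structures agree on $G^{r,k}$, which is therefore projective through $t$. Choose linear splittings, using $t$ for $G^{0,0}=R$. They identify $S^r$ with $\prod_kG^{r,k}$.

Then $d=-\delta+d'$, where $\delta:G^{r,k}\to G^{r+1,k-1}$ is the Koszul differential and $d'$ does not lower $k$. The Koszul complex has a linear contraction onto $R$, with homotopy $G^{r,k}\to G^{r-1,k+1}$. Perturb it by $d'$. The series converge in each $S^r$. The injection $t$ and the projection $\sigma$ are unchanged, because $d't=0$ and $\sigma d'=0$.

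We obtain a linear contraction $(t,\sigma,h)$ of $(S,d)$ onto $(R,0)$ with
$$h(F^kS^r)\subset F^{k+1}S^{r-1}.$$

**Step 2: perturbing by $\varrho$.** On $S_\oplus$ the operator $h\varrho$ lowers $r$, so it is locally nilpotent. In case (i), $\varrho$ preserves $F$, so the series also converge on $S_\Pi$. Since $\varrho t=tQ$ and $ht=0$, the injection remains $t$ and the new differential on $R$ is $Q$.

The maps $h'$ and $\sigma'$ are linear, although $\varrho$ is not. To see this, commute $t(a)$ through a word $h\varrho h\cdots\varrho h$ or $\sigma\varrho h\cdots\varrho h$. Each error term has one $\varrho$ replaced by $t(Qa)$. It therefore contains $h^2$ or $\sigma h$, and vanishes.

**Step 3: case (ii) on $S_\Pi$.** Here $\hat Q$ lowers $F$, and a different argument is needed.

Choose a splitting of $\mathcal M$ as a graded vector bundle over its body $M$. Use charts with base coordinates $x'$ and linear fibre coordinates $x''$. Let $\iota$ be contraction of the form factor of $S_\Pi$ with the global vector field $\sum x''\partial_{x''}$. It squares to zero and commutes, in the graded sense, with every $\hat u$. Hence
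$$N=[d,\iota]=[d+\hat Q,\iota]$$
is a linear derivation that preserves $r$ and commutes with $d$, $\hat Q$ and $\iota$.

Write $x$ for $s(x)$, and put $y'=t(x')-x'$ and $z''=t(x'')$. Locally
$$S_\Pi=C^\infty(x')[[x'',\,y',\,z'',\,dx',\,dx'']].$$
The derivation $N$ kills $x',y',z'',dx'$ and fixes $x'',dx''$. So it multiplies each monomial by its order in $(x'',dx'')$. Thus $S_\Pi=S_0\oplus S_+$, where $S_0=\ker N$ and $N$ is invertible on $S_+=\operatorname{im}N$. This decomposition is intrinsic, hence global. The linear square-zero operator $\iota N^{-1}$ contracts $(S_+,d+\hat Q)$.

The summand $S_0$ contains $t(R)$. The only form variables in it are the odd $dx'$, so it lies in form degrees $r\le\dim M$. Let $\pi$ be the projection onto $S_0$. On $S_0$ put
$$e=1-t\sigma,\qquad h_1=e\pi he,\qquad h_2=h_1dh_1.$$
Then $[d,h_1]=e$, and $(t,\sigma,h_2)$ is a contraction of $(S_0,d)$. It is linear because $d$ is, and $h_2$ lowers $r$ by one. Step 2 applies to it with finite sums. Adding the contraction of $S_+$ finishes this case.

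### The four complexes

The pair $(t,\mathrm{id})$ is a morphism $\Phi:\mathcal F\to L$. Its map $\alpha$ is bijective, since $\operatorname{gr}\alpha=\mathrm{id}$. Therefore, as complexes,
$$\mathsf T(\mathcal F)=S\otimes_R\mathsf T,\quad \mathsf D(\mathcal F)=S\otimes_R\mathsf D,\quad \Omega(\mathcal F)=\operatorname{Hom}_R(\mathsf T,S),\quad \mathsf C(\mathcal F)=\operatorname{Hom}_R(\mathsf D,S).$$
Apply these four dg functors to the linear contraction of $S$. This gives four contractions, with injections $\alpha^{-1}\beta$ and $\Phi^*$. The map $\mathrm{pr}_2$ in (3) is bijective here, so the injections preserve all operations by Lemma 2.1. ∎

For $S_\oplus$ the homotopy does not raise $r$. So the contractions restrict to $\bigoplus_r\operatorname{Hom}_R(\mathsf T,S^r)$ and $\bigoplus_r\operatorname{Hom}_R(\mathsf D,S^r)$, the complexes of forms and polyjets used in [LSX1]. This recovers the main theorem of that paper.

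**Remark.** Step 3 has to use the geometry of $T_{\mathcal M}$. Let $L$ be the abelian Lie algebra on one element $q$ of degree $1$, and use the differential $d+\hat q$. Then $S_\oplus$ has generators $\xi,y$ of degrees $0,-1$, and $y\mapsto\pm1\pm\xi$. Its cohomology is one-dimensional, while $S_\Pi$ is acyclic.

## 4. Proof of Theorem 2

The HKR maps and their transposes intertwine (1) and (2). By Lemma 2.2 they are homotopy equivalences, and they remain so after applying $f^*$. This proves the first assertion.

For an equivalence $\Phi$, write $\gamma_\Phi=\alpha^{-1}\beta$ on cohomology. If $\Phi$, $\Theta$ and $\Theta\Phi$ are equivalences, then
$$\gamma_{\Theta\Phi}=\gamma_\Phi\gamma_\Theta,\qquad(\Theta\Phi)^*=\Phi^*\Theta^*.\tag{4}$$
This follows from $\alpha_{\Theta\Phi}=(f^*\alpha_\Theta)\alpha_\Phi$, $(f^*\alpha_\Theta)\beta_\Phi(b)=1\otimes\alpha_\Theta b$ and $\beta_{\Theta\Phi}(c)=1\otimes\beta_\Theta c$.

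**The surjective case.** Suppose that $\Phi$ is an equivalence with $\phi$ surjective. Then $\alpha$ is surjective by PBW. So $\mathrm{pr}_2$ in (3) is surjective, with acyclic kernel $\ker\alpha$. Since $\alpha\,\mathrm{pr}_1=\beta\,\mathrm{pr}_2$, the map $\mathrm{pr}_1$ is also a quasi-isomorphism, and $\mathrm{pr}_1\mathrm{pr}_2^{-1}=\gamma_\Phi$ on cohomology. Thus (3) and its Cartan analogue are the required zigzags.

We reduce the general case to this one by an analogue of K. Brown's factorization lemma.

**Lemma 4.1.** *Let $\Phi$ be a morphism with $R_1=R_2/I$. Suppose that $R_2$ is $I$-adically complete, that $I^k/I^{k+1}=\operatorname{Sym}^k_{R_1}(I/I^2)$, and that $I/I^2$ is contractible. Then $E\to f^*E$ is a quasi-isomorphism for every dg $R_2$-module $E$ that is finitely generated and projective as a graded module. If moreover $\phi$ is a homotopy equivalence, then $\Phi$ is an equivalence.*

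*Proof.* The complex $IE$ is complete, and its graded pieces $\operatorname{Sym}^k(I/I^2)\otimes_{R_1}f^*E$, $k\ge1$, are contractible. So $IE$ is acyclic. Apply this to the modules $\operatorname{Sym}^p(L_2[-1])$ and their duals. Symmetric powers and duals preserve homotopy equivalences in characteristic $0$, so the last assertion follows by taking sums and products over $p$. ∎

**Lemma 4.2.** *For every equivalence $\Phi:L_1\to L_2$ there are equivalences $i:L_1\to L_1'$, $p:L_1'\to L_1$ and $\Psi:L_1'\to L_2$ such that $pi=\mathrm{id}$, $\Psi i=\Phi$, and the module maps of $p$ and $\Psi$ are surjective.*

*Proof.* Choose homogeneous generators $Y_1,\dots,Y_n$ of $L_2$. Introduce variables $u_a$ of degree $-|Y_a|-1$ and $v_a=Qu_a$. For any $(R,L)$ put
$$R'=R[[u,v]],\qquad L'=L[[u,v]]\oplus\bigoplus_a(R'\partial_{u_a}\oplus R'\partial_{v_a}).$$
This is the product of $L$ with the tangent algebroid of the formal dg manifold with coordinates $u,v$. There are a projection $p:L'\to L$ and an inclusion at the origin $i:L\to L'$, with $pi=\mathrm{id}$. By Lemma 4.1, $i$ is an equivalence. The morphism $\Phi$ extends to $\Phi':L_1'\to L_2'$.

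The section $X=Q(\sum_au_aY_a)$ of $L_2'$ is closed of degree $0$. Give $u,v$ weight $1$ and $\partial_u,\partial_v$ weight $-1$. Then $\operatorname{ad}X$ raises weight by one. So $g=\exp(\operatorname{ad}X)$ converges and is an automorphism of the dg Lie algebroid $(R_2',L_2')$. Modulo $(u,v)$ it fixes $R_2$ and $L_2$, so $gi=i$. Also modulo $(u,v)$, it sends $\partial_{v_a}$ to $\partial_{v_a}\pm Y_a$.

Put $\Psi=pg\Phi'$. Then $\Psi i=\Phi$. The module map of $\Psi$ is surjective modulo $(u,v)$, hence surjective by Nakayama's lemma.

It remains to show that a morphism $\Theta:L_1'\to L_3$ is an equivalence whenever $\Theta i$ is one; this applies to $p$ and $\Psi$. By Lemma 4.1, reduction modulo $(u,v)$ is a quasi-isomorphism on the source and on the target of $\alpha_\Theta$ in (1).

* The map $\beta_{\Theta i}$ is $\beta_\Theta$ followed by reduction, so $\beta_\Theta$ is a quasi-isomorphism.
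* The map $\alpha_{\Theta i}$ is $\alpha_i$ followed by the reduction of $\alpha_\Theta$, so $\alpha_\Theta$ is one.
* On forms $(\Theta i)^*=i^*\Theta^*$, so $\Theta^*$ is one. ∎

Apply the surjective case to $p$ and $\Psi$, and concatenate the zigzags. By (4), $\gamma_\Phi=\gamma_p^{-1}\gamma_\Psi$ and $\Phi^*=(p^*)^{-1}\Psi^*$ on cohomology. This proves Theorem 2. ∎

## 5. Proof of Theorem 3

All dg manifolds in this section are as in Theorem 3. We use the graded inverse function theorem [Vy]: homogeneous germs whose differentials form a basis of the cotangent space are coordinates. Consequently a germ with injective tangent map is, in suitable coordinates, the inclusion of a coordinate subspace.

Eliminating contractible pairs of coordinates is a familiar device; see [KLS, GR]. We need it with coefficients.

**Lemma 5.1.** *Let $x\in Z$. Let $w$ be a homogeneous germ vanishing at $x$, and suppose that $v=Qw$ has $dv_x\neq0$. Then $\{w=v=0\}$ is a germ of dg submanifold, and its inclusion is a quasi-isomorphism on tangent complexes at $x$. For the stalk $E$ at $x$ of any dg vector bundle, the complex $(w,v)E$ is acyclic.*

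*Proof.* The covectors $dw_x,dv_x$ are independent and span an acyclic subcomplex of the cotangent complex. Extend $w,v$ to a coordinate system. Only the last assertion needs proof. Let $c=wa+vb$ be closed.

*Case 1: $w$ is odd.* Then $c-Q(wb)=wa'$ with $a'=a+Qb$. This element is closed, so $va'=wQa'$. Multiplying by $w$ gives $vwa'=0$. The even coordinate $v$ is not a zero divisor, so $wa'=0$ and $c=Q(wb)$.

*Case 2: $w$ is even.* Choose a frame of $E$, and let $\eta=\partial_v$ act on coefficients. Then $\eta^2=0$, so $\theta=[Q,\eta]$ commutes with $Q$ and $\eta$. The symbol of $\theta$ is the vector field $[Q,\partial_v]$, which sends $w$ to $1$. Thus
$$\theta=\partial_w+\sum_{z\ne w}g_z\partial_z+G,$$
where $z$ runs over the other coordinates and $G$ is a matrix of functions.

We claim that $\theta:wE\to E$ is bijective. If $|w|\ne0$, then $w$ is a formal coordinate, and the equation $\theta g=g'$ is solved uniquely by recursion on powers of $w$.

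If $|w|=0$, then $\theta$ has degree $0$. So it preserves the filtration by powers of the ideal generated by the coordinates of nonzero degree. On each graded piece it acts as $V+G_k$, where $G_k$ is a matrix of smooth functions and $V$ is a real vector field on the body, independent of $k$, with $Vw=1$. Fix a flow box of $V$. Successive linear ordinary differential equations, with zero initial values on $\{w=0\}$, solve $\theta g=g'$ uniquely to all orders on this one box. By Hadamard's lemma $g\in wE$. This proves the claim.

Choose $g\in wE$ with $\theta g=\eta c$. Then $\eta g\in wE$ and $\theta\eta g=\eta^2c=0$, so $\eta g=0$. The cocycle $c'=c-Qg$ lies in $(w,v)E$ and satisfies
$$\eta c'=\eta c-\theta g+Q\eta g=0.$$
So $c'$ is independent of $v$, and therefore lies in $wE$. Also $\theta c'=0$. Hence $c'=0$. ∎

**Proposition 5.2.** *Let $x\in Z_1$, and suppose that $df_x$ is a quasi-isomorphism. For every dg vector bundle $\mathcal E$ on $\mathcal M_2$, the map of stalks $\mathcal E_{f(x)}\to(f^*\mathcal E)_x$ is a quasi-isomorphism.*

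*Proof.* First suppose that $df_x$ is injective, so that $\mathcal M_1$ is a germ of dg submanifold of $\mathcal M_2$. Its conormal complex at $x$ is acyclic. If this complex is nonzero, the ideal of $\mathcal M_1$ contains a germ $w$ as in Lemma 5.1, and it also contains $Qw$. Replace $\mathcal M_2$ by $\{w=Qw=0\}$, and conclude by that lemma and induction on the codimension.

In general, apply Lemma 5.1 repeatedly to $\mathcal M_1$ until reaching a germ $W$ whose tangent complex has zero differential. Restriction of $f^*\mathcal E$ to $W$ is a quasi-isomorphism on stalks. The tangent map of $f|_W$ is a quasi-isomorphism from a complex with zero differential, so it is injective. The first case applies to $f|_W$, and the claim follows by two-out-of-three. ∎

**Proof of Theorem 3.** Near a point outside $Z$, some function $Qg$ is invertible, and $Q(g/Qg)=1$. So the cohomology sheaves $\mathcal H^q$ of a dg vector bundle $\mathcal E$ are supported on $Z$. The sheaves of sections of $\mathcal E$ are fine, so there is a natural spectral sequence
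$$H^p(Z,\mathcal H^q)\Rightarrow H^{p+q}(\Gamma\mathcal E).\tag{5}$$
It converges even for unbounded complexes, because a manifold has finite cohomological dimension.

Let $\mathcal E$ be a dg vector bundle on $\mathcal M_2$. By Proposition 5.2, $\mathcal H^q(f^*\mathcal E)=f^{-1}\mathcal H^q(\mathcal E)$ on $Z_1$. By (b) and (5),
$$\Gamma\mathcal E\to\Gamma(f^*\mathcal E)=R_1\otimes_{R_2}\Gamma\mathcal E$$
is a quasi-isomorphism.

Next consider the cone of $\operatorname{Sym}^p(\phi[-1])$ or of its transpose. By (a), its fibre at each $x\in Z_1$ is acyclic. Extend a contracting homotopy of that fibre to a linear operator $h$ near $x$. The linear chain map $[Q,h]$ is the identity at $x$, hence invertible nearby. So the stalk is acyclic. By (5), the complex of global sections of the cone is acyclic.

Taking sums and products over $p$ shows that the three maps (1) are quasi-isomorphisms.

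Finally, in positive amplitude all functions have degree $\le0$, and a weak equivalence is a map that satisfies (a) and is bijective on $Z$. Every pair $(w,Qw)$ eliminated in Proposition 5.2 then has $|w|<0$. Both functions vanish on $Z$, so the elimination does not change the germ of $Z$. Thus $Z_1\to Z_2$ is a bijective local homeomorphism, and (b) holds. ∎

**Examples.** If $A\to M$ is a real Lie algebroid and $q:P\to M$ is a vector bundle, Theorem 3 applies to $(q^!A)[1]\to A[1]$.

Neither hypothesis can be dropped. The map $T[1]S^1\to\mathrm{pt}$ satisfies (a), but changes the cohomology of functions. The Cartan cocycle $\mathfrak{su}(2)[1]\to\mathbb R[3]$ satisfies (b) and is even a quasi-isomorphism on functions. Yet $H^0\mathsf T$ is infinite-dimensional for its source and one-dimensional for its target.

## 6. Proof of Theorem 4

Let $A\subset L$ be ordinary real or complex Lie algebroids over a manifold $M$, with function algebra $R$. Put
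$$\Lambda_A=\Gamma(\Lambda A^\vee),\qquad \bar U=U/U\Gamma(A),\qquad \bar J=\operatorname{Hom}_R(\bar U,R).$$
The algebra $\bar J$ has the flat $L$-connection $\nabla$ dual to left multiplication on $\bar U$. Let $\mathcal N$ be the dg manifold with functions $S=\Gamma(\Lambda L^\vee)\otimes_R\bar J$ and Chevalley–Eilenberg differential $d$. Let $\mathcal F$ consist of the vector fields on $\mathcal N$ that kill $\Gamma(\Lambda L^\vee)$. The PBW map identifies $\mathcal F\to\mathcal N$ with the Fedosov algebroid of [SX, BSX].

Restricting forms to $A$ and evaluating jets at $\bar1$ gives a dg algebra surjection $S\to\Lambda_A$, with kernel $I$. For $u\in U(\mathcal F)$, the composite $\bar J\xrightarrow{u}S\to\Lambda_A$ is an element
$$\sigma_\natural(u)\in\Lambda_A\otimes_R\bar U\subset\operatorname{Hom}_R(\bar J,\Lambda_A).$$
Tensor powers give
$$\sigma_\natural:\mathsf D(\mathcal F)\to\mathsf D_{L/A}:=\Lambda_A\otimes_R\bigoplus_p\bar U[-1]^{\otimes_Rp}.$$
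By [BSX], $\sigma_\natural$ is a quasi-isomorphism, and the Gerstenhaber structure of $H\mathsf D_{L/A}$ is obtained by transport along it.

### Two equivalences

For $\mathcal X=A[1]$ or $\mathcal N$, the pullback algebroid of $L$ consists of the pairs $(V,\lambda)$, where $V$ is a vector field on $\mathcal X$, $\lambda\in C^\infty(\mathcal X)\otimes_R\Gamma(L)$, and $V|_R$ is the anchor of $\lambda$. Let $\vartheta$ be the tautological $L$-valued one-form. Its Maurer–Cartan equation says that $\mathbf s=(d,\vartheta)$ satisfies $[\mathbf s,\mathbf s]=0$. The differential $[\mathbf s,-]$ gives dg Lie algebroids $\mathcal P=\pi^!L$ over $A[1]$ (see [Li]) and $\mathcal G$ over $\mathcal N$.

There are dg morphisms
$$\mathcal F\xrightarrow{\ j\ }\mathcal G\xleftarrow{\ i\ }\mathcal P.$$
Here $j(V)=(V,0)$. The morphism $i$ is induced by the embedding $A[1]\to\mathcal N$, which relates the two sections $\mathbf s$.

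We use the following observation. Suppose that a dg module $E$ has a graded submodule $E_0$ such that $Q:E_0\to E/E_0$ is bijective. Then $x+Qy\mapsto y$, for $x,y\in E_0$, is a linear contracting homotopy.

Let $\mathcal H\subset\mathcal G$ be the dg submodule generated by the sections $(\iota_X,0)$, $X\in\Gamma(L)$. The differential of $(\iota_X,0)$ is $([d,\iota_X],X)$. As $X$ runs over a local frame of $L$, these two families form a frame of a complement to $\mathcal F$. Thus $\mathcal G=\mathcal F\oplus\mathcal H$, and $\mathcal H$ is contractible by the observation. Lemma 4.1, with zero ideal, shows that $j$ is an equivalence.

Locally, choose $y^a\in\bar J$ that vanish on $\bar1$ and induce a frame of $(L/A)^\vee$. Modulo the $y$'s, the $dy^a$ form a frame of the annihilator of $A$. Hence $y^a,dy^a$ are formal coordinates normal to $A[1]$, and they give a frame of $I/I^2$. Apply the observation to the submodule generated by the jets vanishing on $\bar1$. It shows that $I/I^2$ is contractible.

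The module map $\mathcal P\to i^*\mathcal G$ is a graded-split injection with cokernel $(I/I^2)^\vee$. So it is a homotopy equivalence, and $i$ is an equivalence by Lemma 4.1.

Theorem 2 now identifies the calculi of $\mathcal F$ and $\mathcal P$. In particular,
$$\gamma=\alpha_i^{-1}\beta_i\alpha_j:H\mathsf D(\mathcal F)\to H\mathsf D(\mathcal P)$$
is an isomorphism of Gerstenhaber algebras.

### Comparison of the projections

The graded algebroid $\mathcal P$ acts on $\Lambda_A\otimes_R\bar U$ by pullback along $\mathcal P\to L$. The canonical projection $\Phi_\natural:\mathsf D(\mathcal P)\to\mathsf D_{L/A}$ consists of the tensor powers of $u\mapsto u\cdot(1\otimes\bar1)$.

For $(L,A)=(T_M,F)$ we have $\mathcal P=T_{F[1]}$. In this case $\Phi_\natural$ restricts an operator to functions on $M$ and reduces modulo $U\Gamma(F)$, so it is the map of [CXX]. It remains to prove that $\Phi_\natural\gamma=\sigma_\natural$.

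The graded algebroid $\mathcal G$ acts on $\operatorname{Hom}_R(\bar J,S)$, the dual of the pullback of $\bar J$, by
$$\Big(\big(V,\textstyle\sum s_a\otimes X_a\big)\cdot\psi\Big)(\xi)=V(\psi\xi)-\sum s_a\,\psi(\nabla_{X_a}\xi).$$
Let $c:\bar J\to S$ be the inclusion. It is killed by $\mathcal H$, since $\iota_X\xi=0$ and $[d,\iota_X]\xi=\nabla_X\xi$. For $u\in U(\mathcal F)$ we have $u\cdot c=u|_{\bar J}$, and this restriction determines $u$.

Induction on order gives $U(\mathcal G)=U(\mathcal F)+U(\mathcal G)\mathcal H$, and the action on $c$ shows that the sum is direct. The second summand is a dg coideal. So the projection $\kappa$ onto the first summand is a morphism of dg $S$-coalgebras, with $\kappa(u)|_{\bar J}=u\cdot c$. It induces a chain map $\kappa:\mathsf D(\mathcal G)\to\mathsf D(\mathcal F)$ with $\kappa\alpha_j=\mathrm{id}$. Since $\sigma_\natural\kappa$ kills $I\mathsf D(\mathcal G)$, there is a chain map $\bar\kappa:i^*\mathsf D(\mathcal G)\to\mathsf D_{L/A}$ with
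$$\sigma_\natural\kappa=\bar\kappa\beta_i.$$

The restriction $i^*\operatorname{Hom}_R(\bar J,S)\to\operatorname{Hom}_R(\bar J,\Lambda_A)$ is $\mathcal P$-equivariant and sends $1\otimes c$ to $1\otimes\bar1$. Let $u\in U(\mathcal P)$, and write $\alpha_i(u)=\sum\omega_k\otimes u_k$. Then
$$\Phi_\natural(u)=u\cdot(1\otimes\bar1)=\sum\omega_k\,(u_k\cdot c)|_{A[1]}=\bar\kappa\alpha_i(u).$$
Taking tensor powers gives $\Phi_\natural=\bar\kappa\alpha_i$. On cohomology,
$$\Phi_\natural\gamma=\bar\kappa\beta_i\alpha_j=\sigma_\natural\kappa\alpha_j=\sigma_\natural.$$
Both $\gamma$ and $\sigma_\natural$ are isomorphisms of Gerstenhaber algebras, so $\Phi_\natural$ is one too. ∎

## References

* [BLX] K. Behrend, H.-Y. Liao, P. Xu, *On the structure of étale fibrations of $L_\infty$-bundles*, arXiv:2307.08179.
* [BSX] R. Bandiera, M. Stiénon, P. Xu, *Polyvector fields and polydifferential operators associated with Lie pairs*, arXiv:1901.04602.
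* [Ca] D. Carchedi, *Derived manifolds as differential graded manifolds*, arXiv:2303.11140.
* [CDH] D. Calaque, V. Dolgushev, G. Halbout, *Formality theorems for Hochschild chains in the Lie algebroid setting*, arXiv:math/0504372.
* [CRV] D. Calaque, C. Rossi, M. Van den Bergh, *Hochschild (co)homology for Lie algebroids*, arXiv:0908.2630.
* [CXX] Z. Chen, M. Xiang, P. Xu, *Hochschild cohomology of dg manifolds associated to integrable distributions*, arXiv:2103.08096.
* [GR] M. Grigoriev, D. Rudinsky, *Notes on the $L_\infty$-approach to local gauge field theories*, arXiv:2303.08990.
* [GV] M. Gerstenhaber, A. Voronov, *Homotopy G-algebras and moduli space operad*, Int. Math. Res. Not. (1995).
* [KLS] A. Kotov, C. Laurent-Gengoux, V. Salnikov, *Normal forms of $\mathbb Z$-graded $Q$-manifolds*, arXiv:2212.05579.
* [Ko] N. Kowalzig, *Gerstenhaber and Batalin–Vilkovisky structures on modules over operads*, Int. Math. Res. Not. (2015).
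* [Li] H.-Y. Liao, *Atiyah classes and Todd classes of pullback dg Lie algebroids associated with Lie pairs*, arXiv:2211.03273.
* [LSX1] H.-Y. Liao, M. Stiénon, P. Xu, *Formal geometry and Tamarkin–Tsygan calculi of dg manifolds*, arXiv:2511.12399.
* [LSX2] H.-Y. Liao, M. Stiénon, P. Xu, *Duflo–Kontsevich-type isomorphisms for Tamarkin–Tsygan calculi of dg manifolds*, arXiv:2608.07362.
* [Se] S. Seol, *Atiyah class of DG manifolds of positive amplitude*, arXiv:2510.25308.
* [SX] M. Stiénon, P. Xu, *Fedosov dg manifolds associated with Lie pairs*, arXiv:1605.09656.
* [Vy] J. Vysoký, *Global theory of graded manifolds*, Rev. Math. Phys. 34 (2022).
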